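\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Fibers of maximal Albanese dimension]
{Poincar\'e series and Iitaka's inequality for fibers of
maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give an elementary proof of Fujino's theorem that Iitaka's
conjecture $C_{n,m}$ holds for fibers of maximal Albanese dimension.
The pluricanonical forms are written down as Poincar\'e series of
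Wronskians of holomorphic one-forms.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper gives an elementary proof of the following theorem of
Fujino \cite{F1}. The hypothesis on the fibers is explained in
Definition \ref{mad}.

\begin{thm}\label{intro}
Let $X$ and $Y$ be smooth complex projective varieties, and let
$f:X\to Y$ be a surjective morphism with connected fibers and with
generic fiber $X_\eta$. If the sufficiently general fibers of $f$ have
maximal Albanese dimension, then
$\kappa(X)\geq\kappa(Y)+\kappa(X_\eta)$.
\end{thm}

We know of three earlier routes to this theorem. The proof in \cite{F1}
combines Koll\'ar's theorem on fibers of general type \cite{Ko1},
Kawamata's theorem on Abelian fibers \cite{Ka2}, his characterization
of Abelian varieties \cite{Ka1}, and the canonical bundle formula
\cite{FM}, \cite{F2}. Later, Fujino \cite{F3} used \cite{BCHM} to show
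that the fibers have good minimal models, so that \cite{Ka3} applies.
That route also gives a refinement involving the variation of $f$,
which we do not discuss. Finally, the recent preprints \cite{O} and
\cite{FX} present proofs of $C_{n,m}$ for arbitrary fibers. They rest
on subadditivity for fibers of log general type and on the boundary
behavior of variations of Hodge structure.

None of these results is used here. Nor do we use semipositivity of
direct images, vanishing theorems, semistable reduction, or
compactified moduli spaces. Apart from standard foundations, we quote
only the basic properties of the Kodaira dimension and the theorems of
Torelli and de Franchis on curves.

The proof consists of one construction, applied to two fibrations. Let
$K_f$ be the canonical divisor of the foliation by the fibers of $f$.
By Cauchy's estimates, the Wronskian of the one-forms on the fibers is
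bounded in codimension one on $X$. Summing over the monodromy group, we
get non-zero sections of multiples of $K_f$, and these detect any
change in the Hodge structure on $H^1$ of the fibers. The theorem then
reduces to the case $\kappa(X,K_f)=0$, in which the fibers are covers
of a fixed Abelian variety $A$. We apply the construction again, to the
inverse images of the translates of a curve in $A$. These curves cannot
vary in moduli, and so the covers have no branch divisor.

Several ingredients have a history. Wronskians and modular forms appear
in Viehweg's treatment of families of curves \cite{V}, and automorphic
forms were applied to Abelian fibers in \cite{U2}, \cite{Ka2} and
\cite{F2}. The use of power sums to show that a Poincar\'e series does
not vanish is classical (cf.~\cite{Ko2}). The divisor $K_f$ and its
formal properties are familiar from the theory of foliations
(cf.~\cite{CP}). Our reduction step is a variant of the induction lemma
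in \cite{Ka2} and \cite{F1}. Playing a moving branch point against de
Franchis' theorem is an idea from the Kodaira--Parshin construction.
What we have not found in the literature is Theorem \ref{key} with its
direct proof, and its application to the auxiliary family of curves.

The paper is arranged as follows. Section \ref{s1} states the classical
facts that we quote, and Section \ref{s2} records simple properties of
varieties of maximal Albanese dimension. Section \ref{s3} constructs
the sections of multiples of $K_f$. Theorem \ref{intro} is proved in
Section \ref{s4}. Section \ref{s5} supplies two elementary lemmas used
in Section \ref{s3}.

\begin{notation}
All varieties are irreducible and defined over $\bC$.
\begin{itemize}
\item[(i)] A property holds at a {\em general} (resp.~{\em sufficiently
general}) point if it holds outside a proper Zariski closed subset
(resp.~a countable union of such subsets).
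\item[(ii)] By an {\em algebraic fiber space} we mean a surjective
morphism $f:X\to Y$ of smooth projective varieties whose fibers $X_y$
are connected. We have $\kappa(X_\eta)=\kappa(X_y)$ for sufficiently
general $y$.
\item[(iii)] A Zariski open subset is {\em big} if its complement has
codimension at least two. On a normal variety, sections of a line
bundle extend from a big open subset. On a smooth variety, a coherent
sheaf $\mathcal G$ on a big open subset determines a divisor class
$c_1(\mathcal G)$.
\item[(iv)] We write $D\preceq D'$ if $D'-D$ is linearly equivalent to
an effective divisor.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{s1}

The next theorem is proved in \cite[\S\S 5, 6]{U1}.

\begin{thm}[Iitaka]\label{basic}
Let $X$ be a smooth projective variety.
\begin{itemize}
\item[(1)] Suppose that $\kappa(X)\geq0$. After a birational
modification of $X$, there is an algebraic fiber space
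$\varphi:X\to Z$, the Iitaka fibration, with $\dim Z=\kappa(X)$ and
$\kappa(X_z)=0$ for sufficiently general $z$. It is birationally
equivalent to the map defined by $|mK_X|$ for large and divisible $m$.
\item[(2)] If $X\to Y$ is an algebraic fiber space, then
$\kappa(X)\leq\kappa(X_y)+\dim Y$ for sufficiently general $y$.
\item[(3)] If $\pi:\overline X\to X$ is a finite surjective morphism
from a normal variety, then $\kappa(\overline X,\pi^*D)=\kappa(X,D)$
for every divisor $D$.
\end{itemize}
\end{thm}

We also need two facts on smooth projective curves; see
\cite[Chapter 2]{GH} and \cite{dF}.

\begin{thm}[Torelli, de Franchis]\label{curves}
A curve $D$ is determined up to isomorphism by the Hodge structure
$H^1(D,\bZ)$ with its intersection form. If $C$ is a curve of genus at
least two, there are only finitely many non-constant morphisms
$D\to C$.
\end{thm}

\begin{say}[The Hodge bundle]\label{hodge}
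Let $f:X\to Y$ be a surjective morphism of smooth projective varieties
with $d=\dim X-\dim Y\geq1$. We allow disconnected fibers. Let
$Y_f\subset Y$ be the open set of regular values, and put
$U_f=f^{-1}(Y_f)$. For $x\in U_f$, let $F_x$ be the connected component
of $f^{-1}(f(x))$ containing $x$. The $F_x$ form a smooth projective
family over $U_f$, namely the component of $U_f\times_YU_f$ containing
the diagonal. So the spaces
$$
E_x=H^0(F_x,\Omega^1_{F_x})
$$
form an algebraic vector bundle $E$ on $U_f$. Let $q$ be its rank. Fix
a K\"ahler form $\omega$ on $X$. The Hermitian form
$$
h(\alpha,\beta)=\sqrt{-1}\int_{F_x}\alpha\wedge\overline\beta\wedge
\omega^{d-1}
$$
on $H^1(F_x,\bC)=E_x\oplus\overline{E_x}$ is invariant under parallel
transport. It is positive definite on $E_x$ and negative definite on
$\overline{E_x}$, and the two summands are orthogonal. We give $E$ the
metric $\|\alpha\|^2=h(\alpha,\alpha)$.

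Let $\Gamma\subset GL_{2q}(\bZ)$ be the monodromy group of the local
system $H^1(F_x,\bZ)$, and let $\widetilde U\to U_f$ be the associated
connected covering space with group $\Gamma$. On $\widetilde U$ the
local system is constant. Thus $h$ becomes a $\Gamma$-invariant form on
$H=\bC^{2q}$, and $E$ becomes a holomorphic family of subspaces
$E_x\subset H$ with $E_{\gamma x}=\gamma E_x$.
\end{say}

\section{Varieties of maximal Albanese dimension}\label{s2}

\begin{defn}\label{mad}
A smooth projective variety $F$ has {\em maximal Albanese dimension} if
its Albanese map is generically finite onto its image. Equivalently,
the holomorphic one-forms on $F$ span the cotangent space at some
point, and hence at a general point. This is a birational property.
\end{defn}

\begin{prop}\label{easy}
The following hold.
\begin{itemize}
\item[(1)] In \ref{hodge}, if one $F_x$ has maximal Albanese dimension,
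then so does every $F_x$.
\item[(2)] If $F$ has maximal Albanese dimension, then so does the
general fiber of any algebraic fiber space $F\to S$.
\item[(3)] Let $a:F\to A$ be a surjective morphism from a smooth
projective variety to an Abelian variety. If $a$ is \'etale over a big
open subset $A^\circ$ of $A$, then $\kappa(F)=0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The condition says that some product $s$ of $d$ holomorphic
one-forms is non-zero, that is, $\int s\wedge\overline s\neq0$. By the
Hodge decomposition, this means that the cup product
$\bigwedge^{2d}H^1(F_x,\bC)\to H^{2d}(F_x,\bC)$ is non-zero, which is a
topological condition.

(2) A general fiber passes through a point at which the one-forms on
$F$ span the cotangent space.

(3) Let $s$ be the pull-back of a non-zero holomorphic form of top
degree on $A$, and let $\tau\in H^0(F,mK_F)$. The function $\tau/s^m$
is regular on $a^{-1}(A^\circ)$. The coefficients of its characteristic
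polynomial over $\bC(A)$ are regular on $A^\circ$, hence constant. So
$\tau/s^m$ is constant.
\end{proof}

\section{Foliations and Wronskians}\label{s3}

\begin{defn}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties.
We put
$$
T_f=\ker(df:T_X\to f^*T_Y),\qquad K_f=-c_1(T_f).
$$
The sheaf $T_f$ is saturated in $T_X$. Hence it is determined by its
generic stalk, and it is a subbundle of $T_X$ on a big open subset
$X^\circ\supset U_f$.
\end{defn}

\begin{lem}\label{kernel}
Let $\mathcal G\to\mathcal E$ be a homomorphism of vector bundles on a
big open subset of a smooth projective variety, with kernel
$\mathcal K$. Suppose that it is generically surjective or that
$\mathcal E$ is trivial. Then
$-c_1(\mathcal K)\preceq-c_1(\mathcal G)+c_1(\mathcal E)$. In
particular,
\begin{equation}\label{adj}
K_f+f^*K_Y\preceq K_X.
\end{equation}
\end{lem}

\begin{proof}
In the first case, the determinant of
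$\mathcal G/\mathcal K\to\mathcal E$ is non-zero. The second case
reduces to the first by composing with a coordinate projection that
does not change the kernel.
\end{proof}

\begin{lem}\label{change}
Let $f:X\to Y$ be an algebraic fiber space, and let $Y'\to Y$ be a
generically finite surjective morphism from a smooth projective
variety. Let $X'$ be a projective resolution of the main component of
$X\times_YY'$, with induced morphism $f':X'\to Y'$. Then
$\kappa(X',K_{f'})\leq\kappa(X,K_f)$.
\end{lem}

\begin{proof}
Let $X'\to\overline X\overset{\pi}{\to}X$ be the Stein factorization.
There is a proper closed subset $S\subset Y$ such that $\pi$ is \'etale
outside $f^{-1}(S)$. The local flows of vector fields in $T_f$ preserve
$f^{-1}(S)$, so these fields are tangent to the branch divisor of
$\pi$. Over a big open subset of $X$, the map $\pi$ has the local form
$(t_1,t_2,\dots)\mapsto(t_1^e,t_2,\dots)$, and vector fields tangent to
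the branch divisor lift holomorphically. Hence
$\pi^*T_f\subset T_{f'}$ on a big open subset of $\overline X$ over
which $X'\to\overline X$ is an isomorphism. Taking determinants, we get
$H^0(X',mK_{f'})\subset H^0(\overline X,m\pi^*K_f)$ for all $m>0$. Now
apply Theorem \ref{basic} (3).
\end{proof}

For the rest of this section we work in the setting of \ref{hodge}, and
we assume that the $F_x$ have maximal Albanese dimension. We fix a
smooth Hermitian metric on $L=\mathcal O_X(K_f)$.

\begin{prop}\label{wronskian}
There are a dense Zariski open subset $V\subset U_f$, integers $M\geq0$
and $N\geq1$, and a nowhere zero homomorphism
$$
\psi:\det E\otimes E^{\otimes M}\to L^{\otimes N}
$$
on $V$, such that every point of $X^\circ$ has an analytic neighborhood
$O$ for which $\|\psi\|$ is bounded on $O\cap V$.
\end{prop}

\begin{proof}
Let $\Omega$ be the dual of $T_f$ on $X^\circ$, so that
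$\det\Omega=L$. Let $E^j_x\subset E_x$ consist of the forms that vanish
to order at least $j$ at the point $x$. It is the kernel of an
algebraic jet map, and for a given $x$ it is zero when $j$ is large.
Hence, on a dense Zariski open subset $V$, the $E^j$ form a finite
filtration of $E$ by subbundles. By the assumption on the $F_x$, we may
also arrange that $E\to\Omega$ is surjective on $V$.

The leading Taylor term at $x$ defines fiberwise injective maps
$$
E^j/E^{j+1}\to S^j\Omega\otimes\Omega\subset\Omega^{\otimes(j+1)}.
$$
Take the top exterior power of each $E^j/E^{j+1}$, regard exterior
powers as subbundles of tensor powers, and form the tensor product over
$j$. We obtain the fiberwise injective {\em Wronskian}
$$
\Wr:\det E\to\Omega^{\otimes N},\qquad
N=\sum_j(j+1)\operatorname{rank}(E^j/E^{j+1}).
$$
Since $E\to\Omega$ is surjective, the wedge product gives a fiberwise
injective map $\Omega\to\Hom(E^{\otimes(d-1)},L)$. The composite of its
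$N$-th tensor power with $\Wr$ is the required $\psi$, with
$M=N(d-1)$.

It remains to bound $\psi$. The subbundle $T_f$ is closed under the Lie
bracket. By the Frobenius theorem, near any point of $X^\circ$ there
are coordinates $(z_1,\dots,z_d,u)$ in which $T_f$ is spanned by the
$\partial/\partial z_i$. Thus $f$ depends only on $u$, even if the
point lies on a singular fiber. Choose a smaller neighborhood $O$ and
$r>0$ such that the balls
$$
B_x=\{|z-z(x)|<r,\ u=u(x)\},\qquad x\in O,
$$
lie in a fixed compact subset of the chart. For $x\in O\cap V$, the
ball $B_x$ is open in $F_x$, and $\omega|_{B_x}$ is comparable with the
Euclidean metric uniformly in $x$. The $L^2$-norm of $\alpha\in E_x$ on
$F_x$ is a fixed multiple of $\|\alpha\|$. By Cauchy's estimates on
$B_x$, the Taylor coefficients of $\alpha$ at $x$ of any given order
are at most a constant times $\|\alpha\|$, uniformly in $x$. In an
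orthonormal basis of $E_x$ adapted to the filtration, the entries of
$\psi_x$ are fixed polynomials in such coefficients. So they are
bounded.
\end{proof}

We now turn $\psi$ into global sections.

\begin{thm}\label{key}
With the above notation, the following hold.
\begin{itemize}
\item[(1)] $\kappa(X,K_f)\geq0$.
\item[(2)] Let $G\subset U_f$ be a connected complex submanifold that
meets $V$. Suppose that, for every $m>0$, the restrictions to $G$ of
the elements of $H^0(X,mK_f)$ span a space of dimension at most one.
Then the Hodge structures $H^1(F_x,\bZ)$ with the forms $h$ are
isomorphic for all $x\in G$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma \ref{count} below gives an integer $k_0$ and a non-empty open
subset $\mathcal P\subset\Hom(H,\bC^q)$ with the following properties.
For $p\in\mathcal P$ and $x\in\widetilde U$, the restriction
$p_x=p|_{E_x}$ is invertible with $\|p_x^{-1}\|\leq1$, and
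\begin{equation}\label{sum}
\sup_{x\in\widetilde U}\ \sum_{\gamma\in\Gamma}
|\det p_{\gamma x}|^{-k}<\infty\qquad(k\geq k_0).
\end{equation}
The images of the standard basis under $p_x^{-1}$ form a holomorphic
frame $e^p_1,\dots,e^p_q$ of $E$ on $\widetilde U$. Its members have
norm at most one, and $\delta_p=e^p_1\wedge\dots\wedge e^p_q$ has norm
$|\det p_x|^{-1}$.

Let $\widetilde V\subset\widetilde U$ be the inverse image of $V$, and
fix $x_0\in\widetilde V$ and $p_0\in\mathcal P$. Since $\psi$ is not
zero at $x_0$, there is a tensor
$e=e^{p_0}_{i_1}\otimes\dots\otimes e^{p_0}_{i_M}$ such that the
sections
$$
s_p=\psi(\delta_p\otimes e),\qquad p\in\mathcal P,
$$
of $L^{\otimes N}$ on $\widetilde V$ do not vanish at $x_0$. They
satisfy $|s_p(x)|\leq\|\psi_x\|\,|\det p_x|^{-1}$. For $k\geq k_0$,
consider the Poincar\'e series
$$
\Theta_{p,k}(x)=\sum_{\gamma\in\Gamma}s_p(\gamma x)^k.
$$
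By \eqref{sum}, it converges absolutely, and its partial sums are at
most a constant times $\|\psi_x\|^k$. By Montel's theorem it defines a
holomorphic section of $L^{\otimes Nk}$ on $V$. This section extends to
$X^\circ$ by Proposition \ref{wronskian} and Riemann's extension
theorem, and then to $X$. By Lemma \ref{power}, there is $m\geq k_0$
with $\Theta_{p_0,m}(x_0)\neq0$. This proves (1).

For (2), take $x_0$ over a point of $G\cap V$. Let $\widetilde G$ be
the connected component through $x_0$ of the inverse image of $G$ in
$\widetilde U$. On a small connected neighborhood $\Delta$ of $x_0$ in
$\widetilde G\cap\widetilde V$, write $\Theta_{p_0,m}=\ell^m$, where
$\ell$ is a frame of $L^{\otimes N}$. By assumption, $\Theta_{p,k}^m$
is a constant multiple of $\Theta_{p_0,m}^k$ on $G$. So all the power
sums
$$
\sum_{\gamma\in\Gamma}\bigl(s_p(\gamma x)/\ell(x)\bigr)^k,
\qquad k\geq k_0,
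$$
are independent of $x\in\Delta$. By Lemma \ref{power}, the holomorphic
function $s_p/\ell$ takes only countably many values on $\Delta$. Hence
it is a non-zero constant. Therefore
$$
s_{p_0}/s_p=\delta_{p_0}/\delta_p=\det\bigl(p\circ(p_0)_x^{-1}\bigr)
$$
is independent of $x\in\Delta$ for every $p\in\mathcal P$. The right
side is a polynomial in $p$, so it is independent of $x$ for every
$p\in\Hom(H,\bC^q)$. When $p$ runs through the coordinate projections,
these determinants are the Pl\"ucker coordinates of $E_x$. Thus
$E_x\subset H$ is constant on $\Delta$, and on $\widetilde G$ by the
identity theorem. Since $\widetilde G$ maps onto $G$, we obtain (2).
\end{proof}

\section{Main Theorem}\label{s4}

We restate Theorem \ref{intro}.

\begin{thm}\label{main}
If the sufficiently general fibers of an algebraic fiber space
$f:X\to Y$ have maximal Albanese dimension, then
$\kappa(X)\geq\kappa(Y)+\kappa(X_\eta)$.
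\end{thm}

By Proposition \ref{easy} (1), all fibers over $Y_f$ have maximal
Albanese dimension. We first deduce the theorem from the next
proposition, and then prove the proposition. Both are trivial when
$\dim X=\dim Y$, so in both proofs we assume that
$d=\dim X-\dim Y\geq1$.

\begin{prop}\label{zero}
Let $f$ be as in Theorem \ref{main}. If $\kappa(X,K_f)\leq0$, then
$\kappa(X_\eta)=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\kappa(Y)\geq0$. By Theorem \ref{key} (1) and
\eqref{adj}, for sufficiently divisible $m$ we have
\begin{equation}\label{two}
mf^*K_Y\preceq mK_X,\qquad mK_f\preceq mK_X.
\end{equation}
In particular, $\kappa(X)\geq0$. The same argument gives \eqref{two} on
every higher smooth model of $X$. So we may assume that the Iitaka
fibration $\varphi:X\to Z$ is a morphism. Resolving the Stein
factorization of $(f,\varphi)$, we may also assume that $(f,\varphi)$
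factors as
$$
X\overset{g}{\longrightarrow}W\longrightarrow Y\times Z,
$$
where $g$ is an algebraic fiber space and $W$ is generically finite
over its image.

Take sufficiently general points $y\in Y$ and $z\in Z$. Then $g$
restricts to algebraic fiber spaces $g_y:X_y\to W_y$ and
$g_z:X_z\to W_z$, whose sufficiently general fibers are sufficiently
general fibers of $g$. By Proposition \ref{easy} (2) for $g_y$ and
Proposition \ref{easy} (1) for $g$, these fibers have maximal Albanese
dimension.

On a big open subset of $X_z$, the sheaf $T_{g_z}$ is the kernel of
$d\varphi:T_f|_{X_z}\to T_zZ\otimes\mathcal O_{X_z}$. Lemma
\ref{kernel} and \eqref{two} give
$$
mK_{g_z}\preceq mK_f|_{X_z}\preceq mK_X|_{X_z}=mK_{X_z}.
$$
Since $\kappa(X_z)=0$, Proposition \ref{zero} applies to $g_z$. Thus
the sufficiently general fibers of $g$ have Kodaira dimension zero.
Theorem \ref{basic} (2) for $g_y$ now yields
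$$
\kappa(X_y)\leq\dim W_y=\dim\varphi(X_y).
$$

Let $\Phi:Y\dashrightarrow I$ be the map onto the image defined by
$|mK_Y|$, with $m$ large and divisible, so that $\dim I=\kappa(Y)$. By
the first relation in \eqref{two}, we have
$\Phi\circ f=\rho\circ\varphi$ for a dominant rational map
$\rho:Z\dashrightarrow I$. Hence $\varphi(X_y)$ lies in the closure of
a general fiber of $\rho$, and
$$
\dim\varphi(X_y)\leq\dim Z-\dim I=\kappa(X)-\kappa(Y).
$$
The last two displays prove the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
{\em Step 1: the fibers cover a fixed Abelian variety.}
By Theorem \ref{key} (2) with $G=U_f$, the Albanese varieties of the
fibers over $Y_f$ are all isomorphic to one Abelian variety $A$. The
scheme $\Hom_{Y_f}(U_f,A\times Y_f)$, which parametrizes morphisms
$X_y\to A$, has countably many irreducible components. The Albanese
maps are the morphisms inducing an isomorphism on $H^1(\,\cdot\,,\bZ)$,
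so they form a union of components. This union maps onto $Y_f$, so one
of its components dominates $Y_f$. Take a subvariety of that component
which is dominant and generically finite over $Y_f$, and make the base
change to a smooth projective model of it. By Lemma \ref{change}, the
hypothesis is preserved. Thus we may assume that there is a morphism
$a:X\to A$ whose restriction to a general fiber is an Albanese map.

Let $\alpha_1,\dots,\alpha_q$ be the pull-backs of a basis of
$H^0(A,\Omega^1_A)$. The restrictions to $T_f$ of the forms
$\alpha_{i_1}\wedge\dots\wedge\alpha_{i_d}$ are sections of $K_f$. They
are not all zero, and they are proportional since
$\kappa(X,K_f)\leq0$. Say $\alpha_1\wedge\dots\wedge\alpha_d$ is
non-zero on $T_f$. By Cramer's rule, each $\alpha_j|_{T_f}$ is a linear
combination of $\alpha_1|_{T_f},\dots,\alpha_d|_{T_f}$ with constant
coefficients. But $\alpha_1,\dots,\alpha_q$ are linearly independent on
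a general fiber. Hence $q=d$, and
$$
b=(f,a):X\to Y\times A
$$
is generically finite and surjective.

\smallskip
{\em Step 2: an auxiliary family of curves.}
Choose a smooth projective curve $C$ of genus at least two and a
morphism $\iota:C\to A$ whose image contains $0$ and generates $A$. For
instance, take a complete intersection curve through $0$ if $d\geq2$,
and a ramified double cover of $A$ if $d=1$. Define
$$
\mu:X\times C\to Y\times A,\qquad \mu(x,c)=(f(x),\,a(x)+\iota(c)).
$$
This is surjective of relative dimension one. For $\xi\in U_\mu$, let
$D_\xi$ be the connected component of the fiber of $\mu$ through $\xi$.
The degree of the projection $D_\xi\to C$ is independent of $\xi$,
since $U_\mu$ is connected. It is positive, since the projection is
\'etale at $\xi=(x,c)$ whenever $b$ is \'etale at $x$. So every $D_\xi$
has genus at least two, and Theorem \ref{key} applies to $\mu$.

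On a big open subset, $T_\mu$ is the kernel of
$$
da+d\iota:\pr_1^*T_f\oplus\pr_2^*T_C\to
T_0A\otimes\mathcal O_{X\times C}.
$$
By Lemma \ref{kernel}, $K_\mu\preceq\pr_1^*K_f+\pr_2^*K_C$. Thus
multiplication by the $m$-th power of a fixed non-zero section gives an
inclusion
$$
H^0(X\times C,mK_\mu)\subset H^0(X,mK_f)\otimes H^0(C,mK_C).
$$
The first factor on the right has dimension at most one. Hence, for
general $c_0\in C$, the submanifold $G=(X\times\{c_0\})\cap U_\mu$
satisfies the hypotheses of Theorem \ref{key} (2) for $\mu$. Every
$D_\xi$ meets $G$, because it maps onto $C$. By Torelli's theorem, the
curves $D_\xi$ are therefore all isomorphic. By de Franchis' theorem,
there is a finite set $\Sigma\subset C$ that contains the branch points
of $D_\xi\to C$ for all $\xi\in U_\mu$.

\smallskip
{\em Step 3: there is no horizontal branch divisor.}
Suppose that the ramification divisor of $b$ has a component $R$ such
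that $B=b(R)$ is a divisor dominating $Y$. The set
$\mu(R\times C)=B+\iota(C)$ is closed and irreducible, and it contains
$B$. If it were equal to $B$, then $B$ would be stable under
translation by $\iota(C)$, hence by $A$. This is impossible for a
divisor dominating $Y$. So $\mu(R\times C)=Y\times A$.

It follows that a general point $\xi=(x,c)$ of $R\times C$ lies in
$U_\mu$ and has $c\notin\Sigma$. Since $x\in R$, there is a non-zero
vector $v\in\ker db_x$. Then $(v,0)$ lies in $\ker d\mu_\xi$, so it
spans the tangent line of $D_\xi$ at $\xi$. This makes $c$ a branch
point of $D_\xi\to C$, a contradiction.

Thus every component of the branch locus of $b$ that dominates $Y$ has
codimension at least two. For general $y$, the morphism $X_y\to A$ is
then \'etale over a big open subset. By Proposition \ref{easy} (3), we
conclude that $\kappa(X_y)=0$.
\end{proof}

\section{Two lemmas on Poincar\'e series}\label{s5}

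Here we prove the two lemmas used for Theorem \ref{key}. The first uses
only the setting of \ref{hodge}, with $q\geq1$. We write $|\cdot|$ for
the standard norms on $H=\bC^{2q}$ and $\bC^q$. For a linear map
$p:H\to\bC^q$ and $x\in\widetilde U$, we put $p_x=p|_{E_x}$ and compute
$|\det p_x|$ in orthonormal bases.

\begin{lem}\label{count}
Let $\mathcal P$ be the set of $p\in\Hom(H,\bC^q)$ such that the
Hermitian form $|pv|^2-h(v,v)$ is positive definite on $H$. Then
$\mathcal P$ is open and non-empty. For $p\in\mathcal P$, every $p_x$
is invertible with $\|p_x^{-1}\|\leq1$, and \eqref{sum} holds with
$k_0=8q^3+1$.
\end{lem}

\begin{proof}
Openness is clear. Choose linear coordinates
$(v_+,v_-)\in\bC^q\times\bC^q$ on $H$ with
$h(v,v)=|v_+|^2-|v_-|^2$. Then $v\mapsto2v_+$ belongs to $\mathcal P$.

Let $p\in\mathcal P$, and choose $\varepsilon>0$ such that
$$
|pv|^2\geq h(v,v)+\varepsilon|v|^2\qquad(v\in H).
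$$
For $v\in E_x$, this gives both $|pv|\geq\|v\|$ and
$|pv|^2\geq\varepsilon|v|^2$. By the first inequality, all singular
values of $p_x$ are at least one. So $\|p_x^{-1}\|\leq1$ and
$1\leq\|p_x\|\leq|\det p_x|$.

Fix $x\in\widetilde U$ and $t\geq1$. We count the elements of
$$
\Gamma_t=\{\gamma\in\Gamma\ :\ |\det p_{\gamma x}|\leq t\}.
$$
All implied constants will be independent of $x$ and $t$. Let
$u_1,\dots,u_q$ be an orthonormal basis of $E_x$, and let $\Pi$ be the
square matrix with columns
$u_1,\dots,u_q,\overline u_1,\dots,\overline u_q$. For every
$\gamma\in\Gamma$, the Gram matrix of $h$ on the columns of $\gamma\Pi$
is $\operatorname{diag}(1_q,-1_q)$. Hence $|\det(\gamma\Pi)|$ is a
positive constant depending only on $h$.

If $\gamma\in\Gamma_t$, then $\gamma u_i$ is a unit vector of
$E_{\gamma x}$, and so
$\varepsilon|\gamma u_i|^2\leq|p\gamma u_i|^2\leq t^2$. Since $\gamma$
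is real, all entries of $\gamma\Pi$ are $O(t)$. By Cramer's rule, those
of $(\gamma\Pi)^{-1}$ are $O(t^{2q-1})$. For
$\gamma,\gamma_0\in\Gamma_t$, the integer matrix
$$
\gamma\gamma_0^{-1}=(\gamma\Pi)(\gamma_0\Pi)^{-1}
$$
therefore has entries $O(t^{2q})$. It has $4q^2$ entries, so
$\#\Gamma_t=O(t^{8q^3})$. Splitting the sum in \eqref{sum} into the
ranges $2^j\leq|\det p_{\gamma x}|<2^{j+1}$ for $j\geq0$, we obtain a
bound independent of $x$ whenever $k>8q^3$.
\end{proof}

\begin{lem}\label{power}
Let $(c_\gamma)$ be a countable family of complex numbers with
$\sum|c_\gamma|^{k_0}<\infty$ for a positive integer $k_0$. Then the
power sums $\sum c_\gamma^k$ for $k\geq k_0$ determine the set of
non-zero values among the $c_\gamma$. In particular, they all vanish
only if every $c_\gamma$ is zero.
\end{lem}

\begin{proof}
The series $\sum c_\gamma^{k_0}/(1-c_\gamma t)$ defines a meromorphic
function of $t\in\bC$, whose Taylor coefficients at $0$ are the given
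power sums. Each non-zero value occurs finitely often, and equal terms
do not cancel. So the poles are exactly the points $1/c_\gamma$ with
$c_\gamma\neq0$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan,
Existence of minimal models for varieties of log general type,
J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem[CP]{CP}
F.~Campana and M.~P\u aun,
Foliations with positive slopes and birational stability of orbifold
cotangent bundles, Publ. Math. IH\'ES {\bf 129} (2019), 1--49.

\bibitem[dF]{dF}
M.~de Franchis, Un teorema sulle involuzioni irrazionali,
Rend. Circ. Mat. Palermo {\bf 36} (1913), 368.

\bibitem[FX]{FX}
J.~Fu and Y.~Xiao, Positivity of Hodge line bundles and an analytic
proof of Iitaka subadditivity, preprint (2026), arXiv:2612.28601.

\bibitem[F1]{F1}
O.~Fujino, Algebraic fiber spaces whose general fibers are of maximal
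Albanese dimension, arXiv:math/0204262.

\bibitem[F2]{F2}
O.~Fujino, A canonical bundle formula for certain algebraic fiber
spaces and its applications, Nagoya Math. J. {\bf 172} (2003),
129--171.

\bibitem[F3]{F3}
O.~Fujino, On maximal Albanese dimensional varieties, arXiv:0911.2851.

\bibitem[FM]{FM}
O.~Fujino and S.~Mori, A canonical bundle formula,
J. Differential Geom. {\bf 56} (2000), 167--188.

\bibitem[GH]{GH}
P.~Griffiths and J.~Harris, {\em Principles of Algebraic Geometry},
Wiley, 1978.

\bibitem[Ka1]{Ka1}
Y.~Kawamata, Characterization of abelian varieties,
Compositio Math. {\bf 43} (1981), 253--276.

\bibitem[Ka2]{Ka2}
Y.~Kawamata, Kodaira dimension of certain algebraic fiber spaces,
J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 30} (1983), 1--24.

\bibitem[Ka3]{Ka3}
Y.~Kawamata, Minimal models and the Kodaira dimension of algebraic
fiber spaces, J. Reine Angew. Math. {\bf 363} (1985), 1--46.

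\bibitem[Ko1]{Ko1}
J.~Koll\'ar, Subadditivity of the Kodaira dimension: fibers of general
type, in {\em Algebraic Geometry, Sendai, 1985},
Adv. Stud. Pure Math. {\bf 10} (1987), 361--398.

\bibitem[Ko2]{Ko2}
J.~Koll\'ar, {\em Shafarevich Maps and Automorphic Forms},
Princeton University Press, 1995.

\bibitem[O]{O}
OpenAI, Projective Hodge lines and ordinary Iitaka subadditivity,
preprint (September 27, 2026), \texttt{github.com/openai/math}.

\bibitem[U1]{U1}
K.~Ueno, {\em Classification Theory of Algebraic Varieties and Compact
Complex Spaces}, Lecture Notes in Math. {\bf 439}, Springer, 1975.

\bibitem[U2]{U2}
K.~Ueno, On algebraic fibre spaces of abelian varieties,
Math. Ann. {\bf 237} (1978), 1--22.

\bibitem[V]{V}
E.~Viehweg, Canonical divisors and the additivity of the Kodaira
dimension for morphisms of relative dimension one,
Compositio Math. {\bf 35} (1977), 197--223.

\end{thebibliography}

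\end{document}
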